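\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\def\A{\mathcal{A}} \def\C{\mathcal{C}} \def\D{\mathcal{D}} \def\cO{\mathcal{O}}
\def\bC{\mathbb{C}} \def\bZ{\mathbb{Z}}
\def\al{\alpha} \def\la{\lambda} \def\ot{\otimes}
\def\Hom{\mathrm{Hom}} \def\Tor{\mathrm{Tor}} \def\Tr{\mathrm{Tr}}
\def\wt{\mathrm{wt}\,} \def\id{\mathrm{id}} \def\coker{\mathrm{coker}}

\begin{document}

\title{Twisted homology and the dimension drop\\ for all quantum homogeneous spaces of $G_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{MSC 2020: 58B34, 19D55, 16E40, 17B37}
\centerline{Keywords: Hochschild homology, cyclic homology,}
\centerline{quantum homogeneous space, equivariant K-theory}

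\begin{abstract}
We prove a dimension drop theorem for every ergodic action of a $q$-deformed compact semisimple Lie group of rank $r$. If Hochschild homology twisted by elements of the complex maximal torus vanishes above degree $d$, then ordinary Hochschild homology vanishes above degree $(d+r)/2$. For twists outside an explicit family of hypersurfaces we calculate the torus invariant Hochschild and cyclic homology from equivariant K-theory, and we give an exact sequence for the classes that appear on these hypersurfaces. For quantum $SU(2)$ this explains the role of the modular automorphism in Hadfield's calculation for the Podle\'s spheres.
\end{abstract}

\section{Introduction}

The Hochschild homology of a quantum space tends to stop well below the dimension of its classical limit. This was found for the Podle\'s spheres by Masuda, Nakagami and Watanabe \cite{mnw}, and for formal quantum groups by Feng and Tsygan \cite{ft}. In the twisted theory of Kustermans, Murphy and Tuset \cite{kmt} the missing degrees can return. Hadfield \cite{h} showed that for a Podle\'s sphere they do so exactly when the twist is a positive power of the modular automorphism.

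Later work concentrated on the top twisted degree. It was calculated for quantum $SL(2)$ in \cite{hk}, and explained by Poincar\'e duality for quantum groups by Brown and Zhang \cite{bz} and for the standard sphere by Kr\"ahmer \cite{kr}. Matassa \cite{mat} constructed twisted 2-cycles on quantum flag manifolds. These results leave open whether the drop is a general consequence of quantum group symmetry, and how large it must be. That is the question addressed here.

Let $G$ be a simply connected compact semisimple Lie group of rank $r$, let $T$ be the complexification of its maximal torus, and let $0<q<1$. A \emph{quantum homogeneous space} will mean the algebra $\A$ of $G_q$-finite elements of any ergodic action of $G_q$ on a unital C*-algebra. Each $t\in T$ acts on $\A$ by an automorphism, and we put
$$d(\A)=\sup\{\,n : HH_n^t(\A)\neq0 \mbox{ for some } t\in T\,\}.$$
This is at most the projective dimension of $\A$ as a bimodule. Our main result is:

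\begin{thm}\label{drop}
For every quantum homogeneous space $\A$,
$$HH_n(\A)=0\quad\mbox{for all}\quad n>\frac{d(\A)+r}{2}.$$
The same holds for $HH_n^t(\A)$ whenever $t$ lies in the compact torus.
\end{thm}

So the dimension drops as soon as $d(\A)>r$, and apart from the term $r/2$ it drops by at least half. For the Podle\'s spheres $d=2$ and $r=1$, and the bound is the exact one of \cite{mnw}.

The $T$-invariant part $HH_*^t(\A)_0$ can be calculated. Call $t$ \emph{resonant} if $t^\al=q^{k(\al,\al)}$ for some positive root $\al$ and some integer $k\geq1$. Let $R$ be the complexified representation ring of $G$, let $\bC_t$ be the $R$-module given by evaluating characters at $t$, and let $K(\A)$ be the complexified equivariant $K_0$-group of $\A$.

\begin{thm}\label{tor}
For every quantum homogeneous space $\A$ and non-resonant $t$,
$$HH_n^t(\A)_0\cong\Tor_n^R(K(\A),\bC_t).$$
In particular this group vanishes for $n>r$.
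\end{thm}

This applies to $t=1$. For a non-resonant $t$ generating a Zariski dense subgroup of $T$ it gives all of $HH^t_*(\A)$. For a Podle\'s sphere, the resonant twists are exactly the automorphisms singled out in \cite{h}. We use no classification of homogeneous spaces and no finiteness or smoothness assumption. On the other hand, we do not identify $d(\A)$ with a classical dimension, and in higher rank we bound the homology of nonzero weight without calculating it.

In section \ref{s2} we express twisted homology through trace functors, a notion due to Kaledin \cite{kal}. In section \ref{s3} we show that the equivariant Hochschild complex, a version of the one in \cite{ak,nt}, is a free resolution of $K(\A)$. The facts about intertwiners needed for this go back to \cite{prv,jl,ek,bau,bal}; we prove them in the form required. Section \ref{s4} contains the proofs of both theorems, and an exact sequence for resonant twists. The trace functors that occur there correspond to principal series representations of the complex quantum group \cite{vy}, although we do not use that theory. The final step, which doubles the degree of a homology class, is modelled on a theorem of Mazorchuk and Ovsienko on stratified algebras with a duality \cite{mo}. Section \ref{s5} treats cyclic homology, and section \ref{s6} treats quantum $SU(2)$.

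\section{Twisted Hochschild and cyclic homology}\label{s2}

Let $\Lambda$ be the weight lattice, $W$ the Weyl group and $\al_i$ the simple roots. Short roots have $(\al,\al)=2$, and $q_i=q^{(\al_i,\al_i)/2}$. Fix a total order on the group $\Lambda$ in which positive roots are positive. We identify $T$ with $\Hom(\Lambda,\bC^\times)$ and write $e^\mu(t)=t^\mu$, so that $R=\cO(T)^W$, a polynomial ring in $r$ variables. For $\nu\in\Lambda$ define $q^\nu\in T$ by $(q^\nu)^\mu=q^{(\nu,\mu)}$. Elements of the compact torus are called \emph{unitary}. If $|t^\al|\geq1$ for all $\al>0$ then $t$ is non-resonant, so every $W$-orbit contains a non-resonant element.

Let $\C$ be the category of finite dimensional unitary representations of $G_q$. Its simple objects are the $L_\la$, $\la$ dominant. An element $t\in T$ acts on the weight space $V[\mu]$ by $t^\mu$. The generator $E_i$ of the quantized enveloping algebra acts on tensor products as $E_i\ot k_i+k_i^{-1}\ot E_i$, where $k_i=q^{(\mu,\al_i)/2}$ on $V[\mu]$, and likewise for $F_i=E_i^*$. We use the braiding $c_{Y,X}:Y\ot X\to X\ot Y$ of the form
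\begin{equation}\label{braid}
c(y\ot x)=q^{(\wt y,\wt x)}x\ot y+\sum x'\ot y',\qquad \wt x'<\wt x.
\end{equation}
The opposite braiding is $c_{X,Y}^{-1}$. Functors on $\C$ are extended to infinite direct sums of objects by taking direct limits.

Let $\A$ be a unital algebra in this enlarged category. Its twisted Hochschild homology $HH^t_*(\A)$ is the homology of $\A^{\ot(n+1)}$ with boundary
$$b(a_0,\dots,a_n)=\sum_{j=0}^{n-1}(-1)^j(\dots,a_ja_{j+1},\dots)+(-1)^n(t(a_n)a_0,a_1,\dots,a_{n-1}).$$
It is the direct sum of its weight components $HH_*^t(\A)_\mu$. The components of the complex with $t^\mu=1$ form a cyclic module, whose cyclic homology is $HC^t_*(\A)$. The other components are acyclic, so these definitions agree with those of \cite{h,hk}.

A \emph{trace functor} is a linear functor $F$ from $\C$ to vector spaces, with natural isomorphisms $\tau_{X,Y}:F(X\ot Y)\to F(Y\ot X)$ such that
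$$\tau_{X,Y\ot Z}=\tau_{Z\ot X,Y}\,\tau_{X\ot Y,Z}.$$
Morphisms are natural transformations commuting with $\tau$. Kernels and cokernels are formed objectwise. The spaces $C_n(\A;F)=F(\A^{\ot(n+1)})$ form a paracyclic module, with faces given by multiplication and with cyclic operator $\tau_{\A^{\ot n},\A}$. Write $H_*(\A;F)$ for its Hochschild homology. The complex is exact in $F$ and commutes with direct limits. The basic example is
$$F_{\mu,t}(V)=V[\mu],\qquad \tau(x\ot y)=ty\ot x,\qquad H_*(\A;F_{\mu,t})=HH^t_*(\A)_\mu.$$

The maps $\theta=\tau_{\bC,V}$ form an automorphism of $F$, since $\theta=\tau_{Y,X}\tau_{X,Y}$ on $F(X\ot Y)$. It commutes with all morphisms of trace functors, and equals $t^\mu$ on $F_{\mu,t}$. On $C_n(\A;F)$ it is the $(n+1)$st power of the cyclic operator, so it acts as the identity on $H_*(\A;F)$ \cite{gj}.

For $X\in\C$ define a trace functor $F^X(V)=F(X\ot V)$, with structure maps
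$$F(X\ot V\ot Y)\stackrel{\tau}{\longrightarrow}F(Y\ot X\ot V)\stackrel{c_{Y,X}}{\longrightarrow}F(X\ot Y\ot V).$$
This is natural in $X$, and $(F^X)^{X'}=F^{X\ot X'}$. The duality maps $\bC\to X\ot X^*$ and $X^*\ot X\to\bC$ therefore give an adjunction
\begin{equation}\label{adj}
\Hom(F^X,N)\cong\Hom(F,N^{X^*}).
\end{equation}

\section{The quantum homogeneous spaces}\label{s3}

\subsection{\sc the coordinate algebras}

Quantum homogeneous spaces include all coideal *-subalgebras of $\cO(G_q)$, hence the Podle\'s spheres, quantum flag manifolds and compact quantum symmetric spaces. There are also many that do not embed in $\cO(G_q)$ \cite{dy2}.

Given $\A$, let $\D$ be the category with objects $L_\la$ and morphisms
$$\D(L,L')=\Hom_{G_q}(L,\A\ot L').$$
These are the equivariant $\A$-linear maps $\A\ot L\to\A\ot L'$. By \cite{boca,dy1} they form a C*-category with finite dimensional morphism spaces. So for every finite set of objects, $\bigoplus\D(L,L')$ is a finite dimensional semisimple algebra. The space $K(\A)$ has as a basis the isomorphism classes of simple summands $N$ of the modules $\A\ot L$. The character $\chi_M\in R$ acts by $[N]\mapsto[N\ot M]$.

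\subsection{\sc traces of intertwiners}

For an intertwiner $\Phi:L\to V\ot L$ put $\Psi_\Phi(t)=\Tr_L(\Phi\circ t)$. Let
$$P(V)\subseteq\cO(T)\ot V[0]$$
be the span of these functions. It is an $R$-module because $\chi_M\Psi_\Phi=\Psi_{\Phi\ot1_M}$, and $P(\bC)=R$. If $V=X\ot Y$, the map $x\ot y\mapsto ty\ot x$ carries $\Psi_\Phi$ to $\Psi_{1_Y\ot\Phi}$, where the trace is now over $Y\ot L$. Thus $P$ is a trace functor with $\theta=1$, and evaluation at $t$ is a morphism $P\to F_{0,t}$.

\begin{lemma}\label{free}
The map $\Phi\mapsto\Psi_\Phi$ is a bijection $\bigoplus_\la\Hom_{G_q}(L_\la,V\ot L_\la)\to P(V)$. Moreover $P(V)$ has an $R$-basis $\Psi_v$, indexed by a basis of $V[0]$, such that $\Psi_v$ has leading term $e^{\la(v)}v$ and
\begin{equation}\label{sum}
\Big\langle\sum_v\la(v),\al_i^\vee\Big\rangle=\sum_{k\geq1}\dim V[k\al_i].
\end{equation}
\end{lemma}

\begin{pf}
We follow Baumann \cite{bau}. Taking the component of $\Phi(v_\la)$ in $V\ot v_\la$, where $v_\la$ is the highest weight vector, identifies $\Hom_{G_q}(L_\la,V\ot L_\la)$ with
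$$V[0]^\la=\{v\in V[0]:E_i^{\langle\la,\al_i^\vee\rangle+1}v=0\mbox{ for all }i\}$$
\cite{prv,lu}. The trace function corresponding to $v$ has leading term $e^\la v$, which proves injectivity. Surjectivity follows by decomposing $L$.

The dual canonical basis of $V[0]$ contains a basis of the kernel of each $E_i^n$ \cite{kas}. For $v$ in this basis define $\la(v)$ by $\langle\la(v),\al_i^\vee\rangle=\max\{n:E_i^nv\neq0\}$, and let $\Psi_v$ correspond to $v\in V[0]^{\la(v)}$. Then $V[0]^\la$ has as a basis those $v$ for which $\la-\la(v)$ is dominant. The functions $\chi_{L_\nu}\Psi_v$ have leading terms $e^{\la(v)+\nu}v$. By triangularity they form a $\bC$-basis of $P(V)$. Finally (\ref{sum}) holds because $E_i^k:V[0]\to V[k\al_i]$ is surjective.
\end{pf}

\begin{lemma}\label{univ}
For any trace functor $F$, evaluation at $1\in P(\bC)$ gives an isomorphism $\Hom(P,F)\cong F(\bC)$.
\end{lemma}

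\begin{pf}
Let $L^\vee$ be the dual of $L$ for which the canonical maps $\iota_L:\bC\to L^\vee\ot L$ and $\epsilon_L:L\ot L^\vee\to\bC$ are intertwiners. For $\xi\in F(\bC)$ and $\Phi:L\to V\ot L$ set
\begin{equation}\label{act}
\xi_L=\tau_{L^\vee,L}F(\iota_L)\xi,\qquad \Phi\cdot\xi=F\big((1\ot\epsilon_L)(\Phi\ot1)\big)\xi_L\in F(V).
\end{equation}
In $P$ we have $\Phi\cdot1=\Psi_\Phi$, so a morphism is determined by the image of $1$.

Conversely, naturality of $\tau$ gives $(\Phi f)\cdot\xi=((1\ot f)\Phi)\cdot\xi$ for $f:L\to L'$ and $\Phi:L'\to V\ot L$. By Lemma \ref{free}, $\Psi_\Phi\mapsto\Phi\cdot\xi$ is then well defined, and it is natural in $V$. The axiom for $\tau$ gives
$$\xi_{Y\ot L}=\tau_{L\ot L^\vee\ot Y^\vee,Y}F(1\ot\iota_Y)\xi_L.$$
For $V=X\ot Y$, naturality and $(\epsilon_Y\ot1)(1\ot\iota_Y)=1$ now yield $(1_Y\ot\Phi)\cdot\xi=\tau_{X,Y}(\Phi\cdot\xi)$, as required.
\end{pf}

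\subsection{\sc resonant automorphisms}

The source of resonance is the following identity. In rank one it is known from the periodic XXZ chain \cite{ps,psa}.

\begin{lemma}\label{Ek}
If $u^{\al_i}=q_i^{2k}$ with $k\geq1$, and $t=uq^{-k\al_i}$, then $E_i^k$ is a morphism $F_{0,u}\to F_{k\al_i,t}$.
\end{lemma}

\begin{pf}
Let $x,y$ have weights $-\beta,\beta$, and put $h=q^{k(\beta,\al_i)/2}$. In divided powers,
$$E_i^{(k)}(x\ot y)=h\sum_{a+b=k}E_i^{(a)}x\ot E_i^{(b)}y,\qquad
E_i^{(k)}(y\ot x)=h^{-1}\sum_{a+b=k}E_i^{(b)}y\ot E_i^{(a)}x.$$
Since $t^{\al_i}=1$, the claim reduces to $ht^\beta=h^{-1}u^\beta$, which is the definition of $t$.
\end{pf}

Take first $G=SU(2)$, so that $T=\bC^\times$, and let $V$ be simple of dimension $2m+1$. Then $P(V)$ is generated by $f_m(z)v$, where $v$ spans $V[0]$ and $f_m$ is monic with exponents among $m,m-2,\dots,-m$. For $1\leq k\leq m$ the composite $P\to F_{0,\pm q^k}\to F_{k\al,\pm1}$ kills $1$, so it is zero. As $E^kv\neq0$, we get $f_m(\pm q^k)=0$, whence
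\begin{equation}\label{fm}
f_m(z)=\prod_{k=1}^m(z-q^{2k}z^{-1}).
\end{equation}

In general fix $i$ and $t\in T$ with $t^{\al_i}=1$, and consider the curve $t(z)^\mu=t^\mu z^{\langle\mu,\al_i^\vee\rangle}$. Such curves cover $T$, and $s_it(z)=t(z^{-1})$. Let $Q(V)\subseteq\bC[z^{\pm1}]\ot V[0]$ be the space of trace functions of $\bigoplus_{k\in\bZ}V[k\al_i]$ regarded as a module over the $i$th copy of $U_{q_i}(sl_2)$. It is free over $\bC[z+z^{-1}]$, with basis elements $f_m(z)v$, where $q$ is replaced by $q_i$ in (\ref{fm}). Since $t$ commutes with this copy of $U_{q_i}(sl_2)$, the space $Q(V)$ contains the restriction of $P(V)$ to the curve, and $Q$ is a trace functor under $x\ot y\mapsto t(z)y\ot x$.

\begin{prop}\label{det}
Put $\kappa=\sum_v\la(v)$. The determinant of the $\Psi_v$ with respect to the basis $v$ is
$$e^\kappa\prod_{\al>0}\pi_\al,\qquad \pi_\al=\prod_{k\geq1}(1-q^{k(\al,\al)}e^{-\al})^{\dim V[k\al]}.$$
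In particular $P\ot_R\bC_t\cong F_{0,t}$ for every non-resonant $t$.
\end{prop}

\begin{pf}
Write the determinant as $fe^\kappa\prod\pi_\al$, with $f$ rational. On each curve $t(z)$, express the $\Psi_v$ in the basis of $Q(V)$. By (\ref{sum}) and (\ref{fm}), the determinant restricts to $e^\kappa\pi_{\al_i}$ times a polynomial in $z+z^{-1}$. Hence $f\prod_{\al\neq\al_i}\pi_\al$ is regular and $s_i$-invariant.

Since $s_i$ permutes the positive roots other than $\al_i$, the function $f$ is $s_i$-invariant, and so $W$-invariant. It has no pole along a hypersurface on which a simple root is constant. By $W$-invariance the same holds for every root, so $f$ is regular. Its leading term is $1$, and a $W$-invariant Laurent polynomial with leading term $1$ equals $1$.
\end{pf}

\subsection{\sc a free resolution}

\begin{prop}\label{res}
Let $\A$ be a quantum homogeneous space and $X\in\C$. Then $C_*(\A;P^X)$ is a complex of free $R$-modules with no homology in positive degrees. This remains true if $P^X$ is formed with the opposite braiding. Moreover $H_0(\A;P)\cong K(\A)$ as $R$-modules.
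\end{prop}

\begin{pf}
Freeness is Lemma \ref{free}. Either braiding makes $X\ot\A$ an equivariant $\A$-bimodule, so $\mathcal N(L,L')=\Hom_{G_q}(L,X\ot\A\ot L')$ is a $\D$-bimodule. By Lemma \ref{free} and semisimplicity of $\C$, composing intertwiners identifies $P(X\ot\A^{\ot(n+1)})$ with
$$\bigoplus_{\la_0,\dots,\la_n}\mathcal N(L_{\la_0},L_{\la_1})\ot\D(L_{\la_1},L_{\la_2})\ot\dots\ot\D(L_{\la_n},L_{\la_0}).$$
All faces but the last compose adjacent factors. If $\Phi=(1\ot\phi)\Phi'$, where $\phi$ is the last factor, then cyclicity of the trace gives
$$\tau\Psi_\Phi=\Psi_{1\ot\Phi}=\Psi_{(1\ot\Phi')\phi}.$$
So the last face moves $\phi$ to the front and lets it act on $\mathcal N$.

We have obtained the Hochschild complex of $\D$ with coefficients in $\mathcal N$. It is the union of the subcomplexes given by finite sets of objects. Each of these computes the Hochschild homology of a finite dimensional semisimple algebra, and so is exact in positive degrees.

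For $X=\bC$ the degree zero homology is $\bigoplus_L\D(L,L)$ modulo commutators. This has a basis given by the equivalence classes of minimal idempotents, and $\chi_M$ acts on an idempotent by $p\mapsto p\ot1_M$. So it is $K(\A)$.
\end{pf}

\section{Twisted Hochschild homology}\label{s4}

\subsection{\sc weight zero}

For non-resonant $t$, Propositions \ref{det} and \ref{res} give
\begin{equation}\label{torX}
H_n(\A;F_{0,t}^X)\cong\Tor^R_n(H_0(\A;P^X),\bC_t)
\end{equation}
for either braiding. These groups vanish for $n>r$. The case $X=\bC$ proves Theorem \ref{tor}.

A resonant twist $u$ can be moved to a non-resonant one by a sequence of simple reflections $s_i$, each applied when $|u^{\al_i}|<1$. The next result describes each step.

\begin{thm}\label{wall}
Let $u\in T$. If $u^{\al_i}\neq q_i^{2k}$ for all nonzero integers $k$, then $HH^u_*(\A)_0\cong HH^{s_iu}_*(\A)_0$. If $u^{\al_i}=q_i^{2k}$ with $k\geq1$, and $t=uq^{-k\al_i}$, there is a long exact sequence
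\begin{multline*}
\dots\to HH_n^{s_iu}(\A)_0\to HH^u_n(\A)_0\to HH^t_n(\A)_{k\al_i}\oplus HH^t_{n-1}(\A)_{k\al_i}\\
\to HH^{s_iu}_{n-1}(\A)_0\to\dots
\end{multline*}
\end{thm}

\begin{pf}
Write $u=t(z_0)$ as a point on one of the curves above, with $z_0=q_i^k$ in the second case. The fibre of $Q$ at $z_0+z_0^{-1}$ maps to $F_{0,u}$ and to $F_{0,s_iu}$ by evaluation. By (\ref{fm}) both maps are isomorphisms in the first case, and the latter is an isomorphism in the second.

In the second case let $\cO$ be the localization of $\bC[z]$ at $z_0$. The sequence
$$0\to\cO\ot_{\bC[z+z^{-1}]}Q(V)\to\cO\ot V[0]\to V[k\al_i]\to0,$$
whose last map evaluates at $z_0$ and applies $E_i^k$, is exact. Indeed $f_m$ has a simple zero at $z_0$ if $m\geq k$, and is a unit otherwise. By Lemma \ref{Ek} this is a sequence of trace functors. Apply $C_*(\A;-)$ and take the mapping cones of $z-z_0$. The first two cones are quasi-isomorphic to the complexes for $F_{0,s_iu}$ and $F_{0,u}$. The third is the cone of the zero map.
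\end{pf}

\subsection{\sc arbitrary weight}

Fix a non-resonant $u$, and put
$$M_X=F_{0,u}^X,\qquad \Delta_\nu=F_{\nu,uq^{-\nu}}.$$
By (\ref{braid}) the spaces
$$M_X^{\geq\nu}(V)=\bigoplus_{\nu'\geq\nu}X[-\nu']\ot V[\nu']$$
form a finite filtration of $M_X$ by trace functors, with
\begin{equation}\label{filt}
M_X^{\geq\nu}/M_X^{>\nu}\cong X[-\nu]\ot\Delta_\nu.
\end{equation}
On $\Delta_\nu$ we have $\theta=u^\nu q^{-(\nu,\nu)}$. Since $\log|u^\nu|$ is linear in $\nu$ and $q\neq1$, the set
$$S=\{\nu\in\Lambda:\theta=1\mbox{ on }\Delta_\nu\}$$
is finite.

By Lemma \ref{univ}, $R$ acts on $F(\bC)$ for every trace functor $F$. Let $\mathcal T_u$ be the class of trace functors $N$ such that $R$ acts on every $N^X(\bC)$ by evaluation at $u$. It is closed under subquotients and direct sums. By (\ref{act}) and (\ref{braid}), $\chi_L$ acts on $F^X_{\mu,t}(\bC)$ as the scalar $\chi_L(tq^\mu)$, because the lower terms of the braiding change the weight in $L$ and are killed by $\epsilon_L$. So $F_{\mu,t}\in\mathcal T_u$ whenever $tq^\mu\in Wu$. Combining (\ref{adj}), Lemma \ref{univ} and Proposition \ref{det}, we get a natural isomorphism
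\begin{equation}\label{proj}
\Hom(M_X,N)\cong N(X^*),\qquad N\in\mathcal T_u.
\end{equation}

\begin{lemma}\label{ps}
Let $w\in W$ and $\mu,\nu\in\Lambda$.
\begin{enumerate}
\item Every morphism $M_X\to F_{w\nu,w(uq^{-\nu})}$ kills $M_X^{>\nu}$.
\item If $t$ is unitary, then $F_{\mu,t}$ is simple and isomorphic to $F_{w\mu,wt}$.
\item Every morphism $M_X\to\Delta_\nu$ induces on (\ref{filt}) a map $\ell\ot\id$, where $\ell$ is a linear form on $X[-\nu]$.
\end{enumerate}
\end{lemma}

\begin{pf}
1. Let $\cO$ be the local ring of $T$ at $u$. Replacing $u$ by the tautological point of $T(\cO)$ deforms the source and target to trace functors $\widetilde M_X$ and $\widetilde F$ with values in free $\cO$-modules. By Proposition \ref{det}, $\widetilde M_X=P^X\ot_R\cO$. The proof of (\ref{proj}) gives $\Hom_\cO(\widetilde M_X,\widetilde F)=\widetilde F(X^*)$, so our morphism lifts.

Now $\theta$ acts on $\widetilde F$ by $e^\nu q^{-(\nu,\nu)}$. On $\widetilde M_X^{>\nu}$ it is annihilated by a product of factors $\theta-e^{\nu'}q^{-(\nu',\nu')}$ with $\nu'\neq\nu$. As $\cO$ is a domain, the lift kills $\widetilde M_X^{>\nu}$.

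2. It suffices to take $\mu=-\la$ with $\la$ dominant. For this part choose $u=tq^{-\la}$, which is non-resonant, and $X=L_\la$. Then $F=F_{-\la,t}$ is the quotient $M_X/M_X^{>-\la}$. The maps $\tau$ of $F$ are unitary, and adjoints of intertwiners are intertwiners. So the orthogonal complement of a trace subfunctor is a trace subfunctor. Each nonzero summand of $F$ is a quotient of $M_X$, hence is nonzero on $X^*$ by (\ref{proj}). Since $F(X^*)$ is one dimensional, $F$ is simple.

By (\ref{proj}) there is a nonzero morphism $M_X\to F_{-w\la,wt}$, and by part 1 it factors through $F$. The resulting map is injective by simplicity, and bijective since $\dim V[-\la]=\dim V[-w\la]$.

3. Lift the morphism as in part 1. It is enough to show that every endomorphism of $\widetilde F=\widetilde\Delta_\nu$ is scalar. Let $L$ be simple with extremal weight $\nu$, and let $v$ span $L[\nu]$. An endomorphism multiplies $v$ by a scalar. Consider the vectors in $F_{\nu,s}(V)$ obtained from $v$ by applying intertwiners and the maps $\tau^{\pm1}$. They are regular functions of $s\in T$, and by part 2 they span $V[\nu]$ at $s=1$. So they span it at the generic point of $T$, and the endomorphism is that scalar everywhere.
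\end{pf}

Part 2 is a form of the irreducibility of the unitary principal series \cite{vy}. Next we show that $d(\A)$ controls more than twisted homology.

\begin{prop}\label{subq}
If $F$ is a subquotient of some $F_{\mu,t}$, then $H_n(\A;F)=0$ for $n>d(\A)$.
\end{prop}

\begin{pf}
Call a trace functor \emph{bounded} if its homology vanishes above $d(\A)$. For a trace functor $N$ let $N^\dagger(V)$ be the antilinear dual of $N(V)$, with $N^\dagger(f)$ the transpose of $N(f^*)$ and with structure maps the transposes of $\tau^{-1}$. This operation is exact and contravariant, and $F_{\mu,t}^\dagger=F_{\mu,\bar t^{-1}}$. In particular each $\Delta_\nu^\dagger$ is bounded.

We may assume $\theta=1$ on $F$, since otherwise its homology is zero. Then $F=N^\dagger$, where $\theta=1$ on $N=F^\dagger$, and $N\in\mathcal T_u$ for a non-resonant $u$ in the orbit of $\bar t^{-1}q^\mu$. We show that $N^\dagger$ is bounded for every $N\in\mathcal T_u$ with $\theta=1$.

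Write $S=\{\nu_1>\dots>\nu_p\}$. Say that $N$ has level $j$ if every morphism $M_X\to N$, for every $X$, kills $M_X^{>\nu_j}$. Say that it has level $p+1$ if all these morphisms vanish, which by (\ref{proj}) means $N=0$. There is no nonzero morphism $\Delta_\nu\to N$ for $\nu\notin S$. So every $N$ has level $1$, and $N$ has level $j+1$ as soon as all morphisms kill $M_X^{\geq\nu_j}$. We use descending induction on the level.

Let $N$ have level $j\leq p$. Put $\nu=\nu_j$ and $E=\Hom(\Delta_\nu,N)$, and form the exact sequence
$$0\to N_1\to E\ot\Delta_\nu\to N\to N_2\to0$$
whose middle map is evaluation. All terms lie in $\mathcal T_u$ and have $\theta=1$.

By (\ref{proj}), a morphism $M_X\to N_2$ lifts to $N$. The lift kills $M_X^{>\nu}$, so it sends $M_X^{\geq\nu}$ into the image of evaluation. Thus $N_2$ has level $j+1$. By Lemma \ref{ps}, a morphism $M_X\to N_1\subseteq E\ot\Delta_\nu$ kills $M_X^{>\nu}$, and has the form $x\mapsto e\ot x$ on each copy of $\Delta_\nu$ in (\ref{filt}). As it takes values in the kernel of evaluation, $e=0$. Thus $N_1$ also has level $j+1$.

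In the exact sequence
$$0\to N_2^\dagger\to N^\dagger\to E^\dagger\ot\Delta_\nu^\dagger\to N_1^\dagger\to0$$
the three terms other than $N^\dagger$ are therefore bounded. For $n>d(\A)$, the vanishing of $H_n$ on the first and third terms and of $H_{n+1}$ on the fourth gives $H_n(\A;N^\dagger)=0$.
\end{pf}

\subsection{\sc the dimension drop}

We now prove Theorem \ref{drop}. Assume that $d=d(\A)$ is finite, and that $HH^t_{n_0}(\A)_\mu\neq0$ with $t$ unitary. By Lemma \ref{ps} we may take $-\mu$ dominant. Then $u=tq^\mu$ is non-resonant and $F_{\mu,t}=\Delta_\mu$. Let $k$ be the largest integer such that $H_k(\A;\Delta_\nu)\neq0$ for some $\nu$, so that $n_0\leq k\leq d$. We will construct a complex whose homology vanishes above degree $d+r$ and is nonzero in degree $2k$.

\medskip\noindent{\bf Step 1: a second copy of $\A$.}
The *-automorphism $E_i\leftrightarrow F_i$, $k_i\mapsto k_i^{-1}$ reverses the coproduct. Twisting the action by it makes the opposite algebra of $\A$ a quantum homogeneous space $\A'$. Weights change sign, and $s\in T$ acts on $\A'$ as $s^{-1}$ acts on $\A$. The map
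$$(a_0,\dots,a_n)\mapsto(-1)^{n(n+1)/2}(s(a_0),a_n,\dots,a_1),$$
with $s(a_0)$ taken in $\A$, is an isomorphism of complexes, giving
\begin{equation}\label{op}
H_*(\A';F_{-\nu,s})\cong H_*(\A;F_{\nu,s}).
\end{equation}

\noindent{\bf Step 2: a double complex.}
Write $F=F_{0,u}$ and omit tensor signs. The space $F(V'V)$ is a trace functor in each of its two variables, with structure maps
\begin{align*}
\tau'&:F(V'Y'V)\xrightarrow{c_{V,Y'}^{-1}}F(V'VY')\xrightarrow{\ \tau\ }F(Y'V'V),\\
\tau''&:F(V'VY)\xrightarrow{\ \tau\ }F(YV'V)\xrightarrow{c_{Y,V'}}F(V'YV).
\end{align*}
As a functor of $V$ it is $M_{V'}$. As a functor of $V'$ it is isomorphic, through $\tau_{V',V}$, to $F^V$ formed with the opposite braiding.

The two structures commute. In either composite on $F(V'Y'VY)$ the factors $c_{Y,Y'}$ and $c_{Y,Y'}^{-1}$ cancel, directly in one order and by naturality of $\tau$ in the other. What remains in both cases is
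$$F(V'Y'VY)\xrightarrow{c^{-1}_{V,Y'}}F(V'VY'Y)\xrightarrow{\tau_{V'V,Y'Y}}F(Y'YV'V)\xrightarrow{c_{Y,V'}}F(Y'V'YV).$$
Hence the Hochschild boundary of $\A'$ makes $J_m=M_{\A'^{\ot(m+1)}}$ a complex of trace functors. Let $Z$ be the total complex of
$$C_n(\A;J_m)=\big(\A'^{\ot(m+1)}\ot\A^{\ot(n+1)}\big)[0].$$

\noindent{\bf Step 3: $H_j(Z)=0$ for $j>d+r$.}
By (\ref{torX}) for $\A'$ and the opposite braiding, the trace functors $H_m(J)$ vanish for $m>r$. Each $H_m(J)$ is a directed union of subquotients of functors $M_X$ with $X$ finite dimensional. By (\ref{filt}) these subquotients have finite filtrations by subquotients of the $\Delta_\nu$. So Proposition \ref{subq} gives $H_n(\A;H_m(J))=0$ for $n>d$. The claim follows from the first quadrant spectral sequence
$$H_n(\A;H_m(J))\Rightarrow H_{n+m}(Z).$$

\noindent{\bf Step 4: $H_{2k}(Z)\neq0$.}
Filter $F(V'V)$ by the weight $\nu$ in $V$, as in (\ref{filt}). By (\ref{braid}), $c_{V,Y'}^{-1}$ is also triangular for this filtration, with diagonal part $q^{-(\nu,\wt y')}$. So both $\tau'$ and $\tau''$ preserve the filtration, and on the piece indexed by $\nu$ both are twisted by $uq^{-\nu}$. Consequently
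$$\mathrm{gr}_\nu Z=C_*(\A';F_{-\nu,uq^{-\nu}})\ot C_*(\A;\Delta_\nu),$$
and by (\ref{op})
\begin{equation}\label{square}
H_*(\mathrm{gr}_\nu Z)\cong H_*(\A;\Delta_\nu)\ot H_*(\A;\Delta_\nu).
\end{equation}

The automorphism $\theta$ of $J$ is locally finite. Its generalized eigenspace for the eigenvalue $1$ gives a direct summand $Z_1$ of $Z$. The induced filtration of $Z_1$ is finite, and its pieces are the $\mathrm{gr}_\nu Z$ with $\nu\in S$.

Let $\nu\in S$ be the largest weight with $H_k(\A;\Delta_\nu)\neq0$. By (\ref{square}), $Z_1^{>\nu}$ has no homology above degree $2k-2$. Therefore
$$H_{2k}(Z_1^{\geq\nu})\cong H_k(\A;\Delta_\nu)^{\ot2}\neq0.$$
Again by (\ref{square}), $H_{2k+1}(Z_1/Z_1^{\geq\nu})=0$, so this group injects into $H_{2k}(Z_1)$.

\medskip
Steps 3 and 4 give $2n_0\leq2k\leq d+r$, and Theorem \ref{drop} is proved.\hfill$\Box$

\section{Twisted cyclic homology of quantum homogeneous spaces}\label{s5}

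\begin{prop}\label{cyc}
Let $\A$ be a quantum homogeneous space.
\begin{enumerate}
\item For non-resonant $t$,
$$HC^t_n(\A)_0\cong\bigoplus_{j\geq0}\Tor^R_{n-2j}(K(\A),\bC_t),$$
and the periodicity operator is the projection that omits the summand $j=0$.
\item For any $t$ and $\mu\neq0$ there are exact sequences
$$0\to HC^t_{n-1}(\A)_\mu\to HH_n^t(\A)_\mu\to HC^t_n(\A)_\mu\to0.$$
\end{enumerate}
\end{prop}

\begin{pf}
1. Since $\theta=1$ on $P$, the complex $C=C_*(\A;P)$ is a mixed complex of free $R$-modules. Let $\mathcal K$ be the Koszul resolution of $\bC_t$, with zero Connes operator. By Propositions \ref{det} and \ref{res}, the maps
$$C_*(\A;F_{0,t})\longleftarrow C\ot_R\mathcal K\longrightarrow K(\A)\ot_R\mathcal K$$
are quasi-isomorphisms of mixed complexes. The Connes operator on the right is zero, which gives the result.

2. The Lie algebra of $T$ acts by derivations commuting with $t$. By the Cartan homotopy formula, the action of such a derivation composed with the periodicity operator is zero (see \cite[\S4.1]{lo}, and \cite{kk} for the twisted setting). One of them acts invertibly in weight $\mu$. So the periodicity operator vanishes there, and Connes' long exact sequence breaks up as stated.
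\end{pf}

\begin{cor}\label{coc}
Suppose $K(\A)$ is free over $R$ and $t$ is non-resonant. Then every $T$-invariant $t$-twisted cyclic cocycle of odd degree is a coboundary. Every one of even degree is cohomologous to the image, under a power of the periodicity operator, of a unique $T$-invariant twisted trace.
\end{cor}

This is the linear dual of part 1. It applies to all quantum flag manifolds: there $K(\A)$ is the representation ring of a Levi subgroup, which is free over $R$ \cite{st}. The last theorem of \cite{h}, which identifies the class of the Schm\"udgen--Wagner cocycle on the standard sphere with that of a twisted trace, is an instance of this phenomenon.

\section{Homogeneous spaces of quantum $SU(2)$}\label{s6}

Let $G=SU(2)$. Weights are integers, and $z\in T=\bC^\times$ acts in weight $m$ by $z^m$. The resonant twists are $\pm q^k$, $k\geq1$.

De Commer and Yamashita \cite{dy2} classify the quantum homogeneous spaces, up to equivariant Morita equivalence, by certain weighted connected graphs. The space $K(\A)$ consists of the finitely supported functions on the vertices, and $z+z^{-1}\in R$ acts by the adjacency matrix $\Gamma$. This matrix is symmetric, and $\|\Gamma\|\leq q+q^{-1}$ \cite[\S3]{dy2}. Kernels and cokernels below are taken in $K(\A)$.

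\begin{thm}\label{su2}
Suppose that the graph of $\A$ is infinite, or that $\|\Gamma\|<q+q^{-1}$. Then $HH^z_n(\A)=0$ for all $n\geq3$ and all $z$, and:
\begin{enumerate}
\item For non-resonant $z$ we have $HH_2^z(\A)=0$, and
$$HH^z_0(\A)_0\cong\coker(\Gamma-z-z^{-1}),\qquad HH^z_1(\A)_0\cong\ker(\Gamma-z-z^{-1}).$$
\item For $m\neq0$ we have $HH^z_1(\A)_m\cong HH^z_0(\A)_m$, and this is zero unless $z^m=1$.
\item Let $z=\varepsilon q^k$ with $\varepsilon=\pm1$ and $k\geq1$, and put $N=HH_0^\varepsilon(\A)_{2k}$. Then $HH_2^z(\A)\cong N$, and there is an exact sequence
$$0\to HH_1^z(\A)\to N\oplus N\to\coker(\Gamma-z-z^{-1})\to HH^z_0(\A)\to N\to0.$$
\end{enumerate}
\end{thm}

\begin{pf}
The weight zero part of statement 1 is Theorem \ref{tor}. We claim that
\begin{equation}\label{noeig}
\ker(\Gamma-u-u^{-1})=0\quad\mbox{if }|u|\geq q^{-1}.
\end{equation}
Indeed $u+u^{-1}$ is either not real or of modulus at least $q+q^{-1}$. So an eigenvector $f$ would have eigenvalue $\pm(q+q^{-1})$, and $|f|$ would be an eigenvector with eigenvalue $q+q^{-1}=\|\Gamma\|$. By connectedness $|f|$ would vanish nowhere, making the graph finite. This is excluded.

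Let $m\neq0$ and $z^m=1$. We show that $HH^z_n(\A)_m=0$ for $n\geq2$. By Lemma \ref{ps} we may assume $m<0$. Take $u=zq^{m/2}$ and $X=L_{-m}$, so that $F_{m,z}=M_X/M_X^{>m}$. On $\Delta_\nu$ we have $|\theta|=q^{\nu(m-\nu)/2}$. So the only piece of $M_X^{>m}$ that can have homology is $\Delta_0=F_{0,u}$, which occurs when $m$ is even. By (\ref{noeig}) its homology lies in degree zero. As $H_n(\A;M_X)=0$ for $n\geq2$, the vanishing follows from the long exact sequence. Proposition \ref{cyc} then gives $HC^z_1(\A)_m=0$ and $HH_1^z(\A)_m\cong HH_0^z(\A)_m$. This completes statements 1 and 2.

For resonant $z$ only weight zero contributes. By (\ref{noeig}), the homology twisted by $z^{-1}$ is $\coker(\Gamma-z-z^{-1})$, placed in degree zero. The homology $HH^\varepsilon_*(\A)_{2k}$ is $N$ in degrees $0$ and $1$, and zero elsewhere. Substituting these in Theorem \ref{wall} gives the remaining assertions.
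\end{pf}

For a Podle\'s sphere the graph is the doubly infinite line, and the cokernel is two dimensional. The twist $z=q$ is the modular automorphism, the parameter $\la$ of \cite{h} being $z^{-2}$. By \cite{mnw}, $HH_0(\A)_{2k}$ is one dimensional. So the second homology is one dimensional for the positive powers of the modular automorphism, and zero for every other $z$, as Hadfield found. Theorem \ref{su2} shows where these classes come from: the one twisted by the $k$th power corresponds to the untwisted class of weight $2k$ in degree zero.

For non-resonant $z\neq\pm1$ we also get $HH^z_1(\A)=0$ for these spheres. This agrees with the proof of Proposition 5.1 in the arXiv version of \cite{h}, and shows that the generator $[(1,A)]$ listed in Proposition 4.2 there is zero for such twists.

\end{document}
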